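\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hP}{\widehat{\Phi}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[Structure and automatic continuity of piecewise isomorphisms]{Structure and automatic continuity of piecewise Jordan isomorphisms between unitary sets of JBW$^*$-algebras}
\author{Claude}
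\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi:\cU(\fA)\to\cU(\fB)$ be a bijection between the unitary sets of two JBW$^*$-algebras which preserves Jordan products of operator commuting pairs. No continuity is assumed. We prove that $\Phi^{-1}$ has the same property and that, if $\fA$ has no direct summands of type $I_1$ or $I_2$, then $\fA$ is Jordan $^*$-isomorphic to the complement of the type $I_1$ summand of $\fB$. For these algebras we list all such bijections which are continuous at the unit: they are real linear Jordan $^*$-isomorphisms multiplied by a central function of finitely many determinants.

If $\fA$ is properly non-modular, continuity is automatic and $\Phi$ extends to a real linear Jordan $^*$-isomorphism. Among JBW$^*$-algebras with separable predual, this property characterizes the properly non-modular ones. In particular, every $II_1$ factor with separable predual admits discontinuous piecewise automorphisms, while some non-separable $II_1$ factors admit none.
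\end{abstract}

\maketitle

\section{Introduction}

The product of two quantum observables has a direct operational meaning only when they are compatible. This observation lies behind the partial algebras of Kochen and Specker \cite{KS} and the piecewise structures of Heunen and Reyes \cite{HR14}. It raises the question of how much of an operator algebra is remembered by its unitaries once all products of non-commuting pairs have been forgotten.

Let $\fA$ and $\fB$ be JBW$^*$-algebras, with unitary sets $\cU(\fA)$ and $\cU(\fB)$. A mapping $\Phi:\cU(\fA)\to\cU(\fB)$ is a \emph{piecewise Jordan homomorphism} if
\[
\Phi(u\circ v)=\Phi(u)\circ\Phi(v)\quad\text{whenever $u$ and $v$ operator commute.}
\]
It is a \emph{piecewise Jordan isomorphism} if it is bijective and $\Phi^{-1}$ has the same property. For von Neumann algebras we are thus dealing with mappings which are multiplicative on commuting unitaries.

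Isomorphisms of the whole unitary group of a factor were studied by Dye \cite{Dye} and Sakai \cite{Sakai}, and automatic continuity theorems for such groups are due to Tsankov \cite{Tsankov} and to Dowerk and Thom \cite{DT}. These works make essential use of non-commuting products. The piecewise problem was treated, under a continuity assumption, by Hamhalter for von Neumann algebras \cite[Theorem 5.2]{Ham23}, and then by Escolano, Hamhalter, Peralta and Villena. The main result of the latter authors \cite[Theorem 3.7]{EHPV} reads as follows. If neither $\fA$ nor $\fB$ has a direct summand of type $I_1$ or $I_2$, every \emph{bicontinuous} piecewise Jordan isomorphism satisfies
\begin{equation}\label{eq:old}
\Phi(e^{ia})=e^{i\beta(a)}\circ e^{ic\circ\theta(a)}\qquad(a\in\fA_{sa}),
\end{equation}
where $\theta$ is a Jordan $^*$-isomorphism, $\beta$ is a centre-valued real linear mapping, and $c$ is an invertible self-adjoint central element. The pairs $(c,\beta)$ which actually occur are determined there in the case of factors \cite[Theorem 3.10]{EHPV}.

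Our aim is to remove the topological hypothesis wherever this is possible, and to obtain the exact list of continuous mappings. Section~\ref{sec:inverse} shows that, for arbitrary JBW$^*$-algebras, a bijective piecewise Jordan homomorphism is always a piecewise Jordan isomorphism (Theorem~\ref{t:inverse}). In section~\ref{sec:structure} we assume that $\fA$ has no summands of type $I_1$ or $I_2$, and we assume nothing about $\fB$ or about continuity. We prove that $\Phi$ induces a Jordan $^*$-isomorphism from $\fA$ onto the complement of the type $I_1$ summand of $\fB$ (Theorem~\ref{t:structure}). Hence the bare piecewise structure of $\cU(\fA)$ is a complete Jordan invariant for the algebras considered in \cite[Theorem 3.7]{EHPV}.

Section~\ref{sec:continuous} gives a necessary and sufficient description of the bijections which are continuous at the unit (Theorem~\ref{t:continuous}). In the notation of \eqref{eq:old}, $c$ is a symmetry and $e^{i\beta(a)}$ is a function of the determinants of $e^{ia}$ in finitely many summands of finite type $I$.

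In section~\ref{sec:automatic} we prove that, if $\fA$ is properly non-modular, \emph{every} bijective piecewise Jordan homomorphism on $\cU(\fA)$ extends to a real linear Jordan $^*$-isomorphism (Theorem~\ref{t:automatic}). This covers all von Neumann algebras of types $I_\infty$, $II_\infty$ and $III$. Section~\ref{sec:wild} establishes the converse. For a JBW$^*$-algebra $\fA$ with separable predual, the following statements are equivalent (Theorem~\ref{t:dichotomy}):
\begin{enumerate}[$(a)$]
\item $\fA$ is properly non-modular;
\item every bijective piecewise Jordan homomorphism on $\cU(\fA)$ extends to a real linear Jordan $^*$-isomorphism;
\item every piecewise Jordan automorphism of $\cU(\fA)$ is continuous.
\end{enumerate}
Example~\ref{ex:nonsep} shows that separability cannot be omitted from this equivalence. We do not determine which non-separable algebras of type $II_1$ satisfy $(c)$.

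\section{Preservers of Jordan products of operator commuting unitaries}\label{sec:inverse}

We refer to \cite{HOS,AS,Topping} for JBW$^*$-algebras, their comparison theory and their decomposition into types. Continuity always refers to the norm. We write $Z(\fA)$, or just $Z$, for the centre, $c(p)$ for the central cover of a projection $p$, and $\fA_p=U_p(\fA)$. Recall that $Z(\fA_p)=Z\circ p$ \cite[5.2.17]{HOS}. The algebra $\fA$ is \emph{properly non-modular} if no non-zero direct summand has a modular projection lattice, that is, if it has no summands of type $I_n$ ($n<\infty$) or $II_1$.

Two self-adjoint elements, or two unitaries, operator commute if and only if they generate an associative JBW$^*$-subalgebra, and this happens if and only if their spectral projections operator commute (see \cite{vdW} and \cite[Lemma 2.2]{EHPV}). We shall simply say that they \emph{commute}. Products of commuting elements will be denoted by juxtaposition, and $W^*(S)$ is the unital JBW$^*$-subalgebra generated by $S$.

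The elements which operator commute with a projection $p$ form the JBW$^*$-subalgebra $p'=\fA_p+\fA_{\unit-p}$ \cite[2.5.5]{HOS}. If $S$ is a set of self-adjoint or unitary elements, its \emph{commutant} $S'$ is the intersection of the algebras $p'$, where $p$ runs over the spectral projections of the elements of $S$. For a JBW$^*$-subalgebra $C$ we put $C'=\Proj(C)'$. As usual, $S\subseteq S''$ and $S'''=S'$. The maximal associative JBW$^*$-subalgebras are those with $C'=C$.

A mapping from $\cU(\fA)$ to an abelian group which is multiplicative on commuting pairs will be called a \emph{piecewise character}.

The first lemma is essentially \cite[Proposition 2.5 and Lemma 3.2]{EHPV}.

\begin{lemma}\label{l:basic}
A piecewise Jordan homomorphism $\Phi:\cU(\fA)\to\cU(\fB)$ maps commuting pairs to commuting pairs, and $\Phi(u^n)=\Phi(u)^n$ for all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
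The unitary $\Phi(\unit)$ is idempotent, so it equals $\unit$. The relations $\Phi(u)\circ\Phi(u^*)=\unit$ and $\Phi(u)^2\circ\Phi(u^*)=\Phi(u)$ give $\Phi(u^*)=\Phi(u)^{-1}=\Phi(u)^*$. If $u$ and $v$ commute, the set $\Phi(\cU(W^*(u,v)))$ is therefore self-adjoint, closed under Jordan products, and associative. Its linear span is an associative $^*$-subalgebra, and both claims follow.
\end{proof}

A bijection which preserves powers also preserves roots. This is enough to recover commutativity.

\begin{theorem}\label{t:inverse}
Let $\fA$ and $\fB$ be arbitrary JBW$^*$-algebras. Every bijective piecewise Jordan homomorphism $\Phi:\cU(\fA)\to\cU(\fB)$ is a piecewise Jordan isomorphism.
\end{theorem}

\begin{proof}
It suffices to prove that $u$ and $v$ commute whenever $\Phi(u)$ and $\Phi(v)$ do. In either algebra let $T_k$ be the set of unitaries with $u^k=\unit$. By Lemma~\ref{l:basic}, $\Phi(T_k)=T_k$. For $k\geq2$ every commutant $C$ satisfies $(T_k\cap C)'=C'$, because $e^{2\pi ip/k}\in T_k$ for each projection $p$. Consequently
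\begin{equation}\label{eq:triple}
u'=\big(T_k\cap(T_l\cap u')'\big)'\qquad(k,l\geq2).
\end{equation}

\emph{Step 1: $u\in T_k$ and $v\in T_l$, with $k,l$ coprime.} Put $w=\Phi^{-1}(\Phi(u)\Phi(v))$, and choose $m\equiv1\pmod k$ with $m\equiv0\pmod l$. Then $\Phi(w^m)=\Phi(u)$ and $\Phi(w^{1-m})=\Phi(v)$. So $u$ and $v$ are powers of $w$.

\emph{Step 2: $u,v\in T_2$.} Formula \eqref{eq:triple} with $(k,l)=(3,5)$ expresses the relation $v\in u'$ in terms of commutation between unitaries of coprime orders. Hence Step 1 applies.

\emph{Step 3: $u$ arbitrary and $v\in T_2$.} Choose unitary square roots $r\in W^*(u)$ of $u$ and $w\in W^*(\Phi(u))$ of $\Phi(u)$. If $x$ is a unitary with $x^2=u$, then $r\in W^*(x)$, and so $x=rt$ for a symmetry $t$ commuting with $u$. Since $w$ and $w\Phi(v)$ are square roots of $\Phi(u)$, there are symmetries $t_1,t_2\in u'$ with
\[
w=\Phi(r)\Phi(t_1),\qquad w\Phi(v)=\Phi(r)\Phi(t_2).
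\]
The symmetry $\Phi(t_2)$ commutes with $\Phi(r)$ and $\Phi(u)$, hence with $w$, and hence with $\Phi(t_1)$. By Step 2, $t_1$ and $t_2$ commute. Thus $\Phi(v)=\Phi(t_1t_2)$, and $v=t_1t_2\in u'$.

The general case follows from Step 3 and \eqref{eq:triple} with $k=l=2$.
\end{proof}

\section{Piecewise Jordan isomorphisms without continuity assumptions}\label{sec:structure}

Throughout this section $\Phi:\cU(\fA)\to\cU(\fB)$ is a piecewise Jordan isomorphism. It induces an order isomorphism $\hP$ from the commutants in $\fA$ onto the commutants in $\fB$, determined by $\cU(\hP C)=\Phi(\cU(C))$. It satisfies $\hP(C')=(\hP C)'$ and $\hP(u')=\Phi(u)'$.

Following Dye \cite{Dye}, we look for an orthoisomorphism between the projection lattices. As in the reconstruction of an algebra from its abelian subalgebras \cite{DH}, the difficulty is to distinguish $p$ from $\unit-p$. We shall use the algebras
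\[
V(p)=\fA_p+Z .
\]
The description of the centre of a corner gives $V(p)=(\fA_{\unit-p})'$. Hence $V(p)$ is a commutant, and for each central projection $z$
\begin{equation}\label{eq:V}
\begin{gathered}
V(p)'=V(\unit-p),\qquad V(p)\cap V(z)=V(zp),\\
p''=V(p)\cap V(\unit-p)=Zp+Z(\unit-p).
\end{gathered}
\end{equation}
For a self-adjoint or unitary element $x$, let $n(x)$ be the smallest central projection such that $(\unit-n(x))x$ is central. Then $n(p)=c(p)c(\unit-p)$, and $n(x)$ is the supremum of $n(p)$ over the spectral projections $p$ of $x$. Finally, $z_\fA$ denotes the complement of the unit of the type $I_1$ summand of $\fA$.

\begin{lemma}\label{l:V}
If $V(p)\subseteq V(q)$, there is a central projection $z$ such that $(\unit-z)p\leq q$ and $zp=z(\unit-q)$ is abelian. If $\fA$ has no summands of type $I_1$ or $I_2$, then $V(p)=V(q)$ implies $p=q$.
\end{lemma}

\begin{proof}
All subprojections of $p$ commute with $q$. Hence $e=p(\unit-q)$ is a central projection of $\fA_p$, and $e=zp$ with $z=c(e)$. Moreover $\fA_e\subseteq V(q)\cap\fA_{\unit-q}=Z(\unit-q)$, so $e$ is abelian and $e=z(\unit-q)$. This gives the first claim.

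If $V(p)=V(q)$, then $\fA_{zq}\subseteq V(p)\cap\fA_{\unit-p}=Z(\unit-p)$, so $zq$ is abelian too. The central projection $z=zp+zq$ is a sum of two abelian projections, and must vanish. Thus $p\leq q$, and likewise $q\leq p$.
\end{proof}

In the next two lemmas $\fA$ and $\fB$ are arbitrary.

\begin{lemma}\label{l:central}
For each central projection $z\in\fA$ there is a central projection $y\in\fB$ with $\hP V(z)=V(y)$.
\end{lemma}

\begin{proof}
Take symmetries $s\in V(z)$ and $t\in V(\unit-z)$. They commute, and $s\in(st)''$ because $zt$ and $(\unit-z)s$ are central. Write $\Phi(s)\Phi(t)=2P-\unit$. Then $\Phi(s)\in P''$, so $\Phi(s)=\varepsilon_1P+\varepsilon_2(\unit-P)$ for central symmetries $\varepsilon_1,\varepsilon_2$. With $w=\frac12(\unit-\varepsilon_1\varepsilon_2)$, both $(\unit-w)\Phi(s)$ and $w\Phi(t)$ are central. Hence $n(\Phi(s))\perp n(\Phi(t))$.

Let $y$ be the supremum of the projections $n(\Phi(s))$. Then $\hP V(z)\subseteq V(y)$ and $\hP V(\unit-z)\subseteq V(\unit-y)$. Taking commutants in the second inclusion reverses the first.
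\end{proof}

For central projections, $V(z_1)\subseteq V(z_2)$ means that $z_1z_\fA\leq z_2$. Applying Lemma~\ref{l:central} to $\Phi$ and $\Phi^{-1}$, we get an order isomorphism $z\mapsto\tilde z$ from the central projections under $z_\fA$ onto those under $z_\fB$, with $\hP V(z)=V(\tilde z)$.

We say that two commutants \emph{agree on $z$} if $zC_1=zC_2$, equivalently, if $C_1\cap V(z)=C_2\cap V(z)$. In that case $C_1'$ and $C_2'$ agree on $z$, while $\hP C_1$ and $\hP C_2$ agree on $\tilde z$.

\begin{lemma}\label{l:corner}
For each projection $p\in\fA$ there is a projection $f\leq z_\fB$ with $\hP V(p)=V(f)$.
\end{lemma}

\begin{proof}
Write $\Phi(\unit-2p)=\unit-2P$, so that $\hP(p')=P'$ and $\hP(p'')=P''$. The projection $p$ is central in $p'$. Lemma~\ref{l:central}, applied to the restriction $\cU(p')\to\cU(P')$ of $\Phi$, gives $\hP V(p)=gP'+P''$ for some projection $g\in P''$. By \eqref{eq:V} there are four central projections with sum $\unit$ on which $\hP V(p)$ agrees with $P''$, $V(P)$, $V(\unit-P)$ and $P'$, respectively. The analogous statement holds for $\hP^{-1}V(P)$.

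We claim that every non-zero central projection $z\leq z_\fA$ can be replaced by a smaller non-zero one for which $\hP V(p)$ agrees with $V(P)$ or $V(\unit-P)$ on $\tilde z$. By the above we need only consider the case in which $\hP V(p)$ agrees with $P'$ or $P''$ on $\tilde z$. Then $\{V(p),V(\unit-p)\}=\{p',p''\}$ on $z$. After decreasing $z$, the algebra $\hP^{-1}V(P)$ therefore agrees with $p'$ or $p''$ on $z$. Hence $\{V(P),V(\unit-P)\}=\{P',P''\}$ on $\tilde z$, which proves the claim.

By a maximality argument there are orthogonal central projections $z_i$ with sum $z_\fA$, and $f_i\in\{P,\unit-P\}$, such that $\hP V(p)$ agrees with $V(f_i)$ on $\tilde z_i$. All commutants agree on $\unit-z_\fB$, so we can take $f=\sum_i\tilde z_if_i$.
\end{proof}

We now need the Jordan version of Dye's theorem, due to Bunce and Wright \cite{BW} (see \cite[\S4.3]{LRW} for the exceptional summand). It states that a bijection between the projection lattices of two JBW$^*$-algebras, the first without summand of type $I_2$, extends to a Jordan $^*$-isomorphism if it preserves orthogonality in both directions.

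\begin{proposition}\label{p:theta}
If $\fA$ has no summands of type $I_1$ or $I_2$, there is a Jordan $^*$-isomorphism $\theta:\fA\to z_\fB\fB$ such that $\hP C=\theta(C)+Z(\fB)$ for every commutant $C$.
\end{proposition}

\begin{proof}
Suppose that $\tilde z=f_1+f_2$, where $f_1,f_2$ are abelian projections. Then $V(f_1)=V(f_2)$. By Lemma~\ref{l:corner} for $\Phi^{-1}$, there is $p$ with $\hP V(p)=V(f_1)$. Now \eqref{eq:V} gives $V(zp)=V(z(\unit-p))$, and so $z=0$ by Lemma~\ref{l:V}. Hence $z_\fB\fB$ has no summands of type $I_1$ or $I_2$.

By Lemmas~\ref{l:V} and~\ref{l:corner}, the formula $\hP V(p)=V(\theta(p))$ defines a bijection $\theta:\Proj(\fA)\to\Proj(z_\fB\fB)$. By \eqref{eq:V}, $\theta(\unit-p)=z_\fB-\theta(p)$, and $\theta(zp)=\tilde z\theta(p)$ for central $z$.

Let $p\leq q$. Lemma~\ref{l:V}, applied in $z_\fB\fB$, gives $z$ with $(\unit-\tilde z)\theta(p)\leq\theta(q)$ and $\theta(zp)=\theta(z(\unit-q))$. Then $zp=z(\unit-q)$, which forces $zp=0$. So $\theta(p)\leq\theta(q)$. The same argument applies to $\theta^{-1}$. Thus $\theta$ preserves orthogonality in both directions, and extends to a Jordan $^*$-isomorphism.

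Finally, \eqref{eq:V} gives $\hP(p'')=\theta(p)''$, and hence $\hP(p')=\theta(p')+Z(\fB)$. Every commutant is an intersection of algebras $p'$.
\end{proof}

For a unitary $u$ and a projection $p\in u'$ we put $u_p=up+\unit-p$. A piecewise Jordan homomorphism $\Gamma:\cU(\fA)\to\cU(\fA)$ will be called \emph{local} if $\Gamma(u)'=u'$ and $\Gamma(u_p)=\Gamma(u)_p$ for all such $u$ and $p$. In particular, $\Gamma(u)\in u''$.

\begin{theorem}\label{t:structure}
Let $\fA$ be a JBW$^*$-algebra without summands of type $I_1$ or $I_2$, let $\fB$ be a JBW$^*$-algebra, and let $\Phi:\cU(\fA)\to\cU(\fB)$ be a bijective piecewise Jordan homomorphism. Then there are a Jordan $^*$-isomorphism $\theta:\fA\to z_\fB\fB$, a local piecewise Jordan homomorphism $\Gamma$ of $\cU(\fA)$, and a piecewise character $\chi:\cU(\fA)\to\cU(Z(\fB))$ such that
\[
\Phi(u)=\big(\theta(\Gamma(u))+\unit-z_\fB\big)\chi(u)\qquad(u\in\cU(\fA)).
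\]
If $\Phi$ is continuous at $\unit$, so are $\Gamma$ and $\chi$. In any case, if $\fB$ has no summand of type $I_1$, then $\fA$ and $\fB$ are Jordan $^*$-isomorphic.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:inverse} and Proposition~\ref{p:theta}, the piecewise Jordan homomorphism $\Omega(u)=\theta^{-1}(z_\fB\Phi(u))$ satisfies $\Omega(u)'=u'$. Since $(\unit-z_\fB)\Phi$ is centre-valued, it suffices to write $\Omega$ as the product of a local mapping and a centre-valued piecewise character.

\emph{Step 1: a maximal associative subalgebra $C$.} Take a maximal family of projections $p_i\in C$ for which the $n(p_i)$ are non-zero and orthogonal, and put $z=\unit-\sum_in(p_i)$. Then $zC$ is central, so $z\fA=zC'=zC$ is associative and $z=0$. Hence $e=\sum_in(p_i)p_i\in C$ satisfies $c(e)=c(\unit-e)=\unit$.

For $u\in\cU(C)$ and $p\in\Proj(C)$ we have $\Omega(u_p)\in u_p''\subseteq V(p)$. Thus $\Omega(u_p)$ coincides with a central unitary on $\unit-p$. For $p=e$ and $p=\unit-e$ these central unitaries are unique, and we call them $\zeta_1(u)$ and $\zeta_2(u)$. Define group homomorphisms on $\cU(C)$ by
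\[
\chi_C(u)=\zeta_1(u)\zeta_2(u),\qquad\Gamma_C(u)=\chi_C(u)^*\Omega(u).
\]
Note that
\begin{equation}\label{eq:chi}
\|\chi_C(u)-\unit\|\leq\|\Omega(u_e)-\unit\|+\|\Omega(u_{\unit-e})-\unit\|.
\end{equation}
The element $\Omega(u_{pe})$ coincides with a central unitary on $\unit-pe\geq\unit-e$, and that unitary must be $\zeta_1(u_p)$. Likewise $\Omega(u_{p(\unit-e)})$ coincides with $\zeta_2(u_p)$ on $\unit-p(\unit-e)$. So $\Gamma_C(u_p)$ equals $\unit$ on $\unit-p$. Since $u=u_pu_{\unit-p}$, we obtain $\Gamma_C(u_p)=\Gamma_C(u)_p$.

\emph{Step 2: independence of $C$.} Let $u\in C_1\cap C_2$, and write $\Gamma_{C_1}(u)=\eta\,\Gamma_{C_2}(u)$ with $\eta\in\cU(Z)$. We first observe that
\begin{equation}\label{eq:agree}
\eta\, n(p)=n(p)\quad\text{for every projection }p\in C_1\cap C_2.
\end{equation}
Indeed, $\Gamma_{C_1}(u_p)=\eta_1\Gamma_{C_2}(u_p)$ with $\eta_1$ central. By Step 1, $\eta_1=\unit$ on $\unit-p$ and $\eta_1=\eta$ on $p$. These equalities pass to the central covers, which proves \eqref{eq:agree}.

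Hence $\eta=\unit$ on $n(u)$. On replacing $u$ by $u_{\unit-n(u)}$, we may assume that $u$ is central, so that it lies in every maximal associative subalgebra. Suppose that the support $z$ of $\eta-\unit$ is not zero. Choose projections $e_j\in C_j$ with $n(e_j)=\unit$. Since there is no summand of type $I_2$, we may assume, after replacing $e_1$ by $\unit-e_1$, that $ze_1$ is not abelian. Then there are a non-zero central projection $y\leq z$ and orthogonal projections $r_1,r_2$ with central cover $y$ such that $r_3:=r_1+r_2=ye_1$.

Put $q=ye_2$ and $h_i=(r_i-q)^2$. Two projections generate a special Jordan algebra, in which one checks that $h_i$ commutes with $r_i$ and $q$, and that
\[
U_{r_i}(q)=(\unit-h_i)r_i,\qquad U_q(r_i)=(\unit-h_i)q.
\]
Suppose that $h_1,h_2,h_3$ are all central. From $U_{r_i}=U_{r_i}U_{r_3}$ we get $h_1=h_2=h_3$. The identity $U_q(r_3)=U_q(r_1)+U_q(r_2)$ then gives $h_i=y$. So $r_i\perp q$ and $r_i+q=y$ for every $i$, which is absurd.

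Therefore some $h_i$ has a spectral projection $t$ with $0\neq n(t)\leq y$. Consecutive terms of the sequence $e_1,r_i,t,e_2$ commute, and so lie in a common maximal associative subalgebra. Each term $p$ satisfies $n(p)\geq n(t)$. Four applications of \eqref{eq:agree} give $\eta=\unit$ on $n(t)$, which contradicts $n(t)\leq z$.

The mappings $\Gamma_C$ and $\chi_C$ thus fit together to give the required factorization. The statement on continuity follows from \eqref{eq:chi}, since $\|u_p-\unit\|\leq\|u-\unit\|$.
\end{proof}

\begin{remark}\label{r:power}
Suppose that the mapping $\Gamma$ above has the form $\Gamma(u)=\sum_{n\in\mathbb Z}z_nu^n$, where the $z_n$ are central projections with sum $\unit$. If $n\neq\pm1$ and $z_n\neq0$, choose a non-central projection $p\leq z_n$ and $\lambda\in\mathbb T\setminus\{1\}$ with $\lambda^n=1$. Then $\Gamma(\lambda p+\unit-p)=\unit$, contrary to $\Gamma(u)'=u'$. Hence $\theta\Gamma$ is the restriction of the real linear Jordan $^*$-isomorphism $x\mapsto\theta(z_1x+z_{-1}x^*)$.
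\end{remark}

\begin{example}\label{ex:sharp}
None of the three restrictions on summands in the last assertion of Theorem~\ref{t:structure} is superfluous.

The groups $\cU(\ell^\infty)$ and $\cU(L^\infty[0,1])$ are divisible, with torsion-free rank and all $p$-ranks equal to $2^{\aleph_0}$. So they are isomorphic, and summands of type $I_1$ cannot be recovered.

The unitary set of a finite-dimensional spin factor is a union of $2^{\aleph_0}$ copies of $\mathbb T^2$ glued along the diagonal, and each commuting pair lies in one of them. So all these sets are piecewise isomorphic.

Finally, the character $(u,v)\mapsto\det v/\det u$ of $U(3)\times U(4)$ is the identity on scalars. Hence this compact group is isomorphic to $K\times\mathbb T$, where $K$ is the kernel. For $\fA=\ell^\infty(M_3(\mathbb C)\oplus M_4(\mathbb C))$, shifting the copies of $\mathbb T$ gives a bicontinuous group isomorphism $\cU(\fA)\to\cU(\fA\oplus\mathbb C)$. So $z_\fB\neq\unit$ does occur.
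\end{example}

\section{Piecewise Jordan isomorphisms which are continuous at the unit}\label{sec:continuous}

For $N\in\mathbb N$ let $\fA^{(N)}$ be the sum of the summands of $\fA$ of types $I_n$ with $n\leq N$. Let $\Tr_N:\fA\to Z$ be the centre-valued trace of $\fA^{(N)}$, normalized by $\Tr_N(q)=c(q)$ for abelian projections $q\in\fA^{(N)}$, and extended by zero on the complementary summand. Its values on projections have integer spectrum, so the formula
\[
\Det_N(e^{ia})=e^{i\Tr_N(a)}\qquad(a\in\fA_{sa})
\]
defines a piecewise character $\Det_N:\cU(\fA)\to\cU(Z)$. It is continuous since, by Newton's identities, it is a polynomial in the elements $\Tr_N(u^k)$.

\begin{proposition}\label{p:det}
Suppose that $\fA$ has no summands of type $I_1$ or $I_2$. Let $\chi$ be a piecewise character from $\cU(\fA)$ to the unitary group of a commutative unital C$^*$-algebra. If $\chi$ is continuous at $\unit$, then $\chi(u)=\Lambda(\Det_Nu)$ for some $N\in\mathbb N$ and some continuous homomorphism $\Lambda$ on $\cU(Z)$.
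\end{proposition}

\begin{proof}
Write $\chi(e^{ita})=e^{it\beta(a)}$ for $a\in\fA_{sa}$ and $t\in\mathbb R$. Then $\beta$ is linear on each associative subalgebra, and $\beta(p)$ has integer spectrum for each projection $p$. Choose $\delta>0$ such that $\|\chi(u)-\unit\|<1$ whenever $\|u-\unit\|\leq\delta$. Then $\|\beta(a)\|\leq K\|a\|$, where $K=\pi/(3\delta)$.

Let $p_1,p_2,p_3$ be orthogonal projections, any two of which are exchanged by a symmetry. They are the images of the diagonal matrix units under a Jordan homomorphism $\pi:H_3(\mathbb R)\to\fA_{sa}$. For each character $\omega$ of the target algebra, the composite $\omega\beta\pi$ defines a bounded frame function on $\mathbb R^3$. By Gleason's theorem \cite{Gleason} it is continuous. Being integer-valued, it is constant. Hence $\beta(p_1)=\beta(p_2)=\beta(p_3)$.

Fix an integer $N>\max\{K,2\}$. It follows that $\beta$ vanishes on each member of an orthogonal family of $N$ pairwise exchangeable projections. Every projection is the sum of such a family and of finitely many abelian projections. To see this, exhaust it by such families. The remaining corner contains no non-zero family of this kind, so it is a sum of algebras of types $I_n$ with $n<N$ \cite[5.2.9, 5.2.14, 5.3.5]{HOS}. An abelian projection orthogonal to $\fA^{(N)}$ belongs itself to such a family. Therefore $\beta$ vanishes on all projections orthogonal to $\fA^{(N)}$.

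Fix an abelian projection $e$ whose central cover is the unit of $\fA^{(N)}$. This algebra only has summands of types $I_n$ with $n\geq3$. So for any two of its abelian projections with the same central cover there is a third one, with that cover, orthogonal to both. Abelian projections with the same central cover are exchangeable \cite[5.3.2]{HOS}. Thus $\beta$ takes the same value on any two of them, first if they are orthogonal, and then in general. This means that $\beta(q)=\beta(c(q)e)$ for every abelian $q\in\fA^{(N)}$.

We conclude that $\beta(a)=\beta(\Tr_N(a)e)$ for all projections $a$, and hence, by linearity and boundedness on $W^*(a)$, for all $a\in\fA_{sa}$. It remains to put $\Lambda(w)=\chi(we+\unit-e)$.
\end{proof}

\begin{theorem}\label{t:continuous}
Let $\fA$ be a JBW$^*$-algebra without summands of type $I_1$ or $I_2$, and let $\fB$ be a JBW$^*$-algebra. For a mapping $\Phi:\cU(\fA)\to\cU(\fB)$ the following statements are equivalent:
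\begin{enumerate}[$(a)$]
\item $\Phi$ is a bijective piecewise Jordan homomorphism which is continuous at $\unit$;
\item $\Phi$ maps $\cU(Z(\fA))$ bijectively onto $\cU(Z(\fB))$, and
\[
\Phi(u)=\big(\Theta(u)+\unit-z_\fB\big)\Lambda(\Det_Nu)\qquad(u\in\cU(\fA))
\]
for a real linear Jordan $^*$-isomorphism $\Theta:\fA\to z_\fB\fB$, some $N\in\mathbb N$, and a continuous homomorphism $\Lambda:\cU(Z(\fA))\to\cU(Z(\fB))$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ The assertion on centres follows from Theorem~\ref{t:inverse}. Take $\theta,\Gamma,\chi$ as in Theorem~\ref{t:structure}. The restriction of $\Gamma$ to $\mathbb T\unit$ is a continuous homomorphism into $\cU(Z)$. So $\Gamma(\lambda\unit)=\sum_nz_n\lambda^n$ for finitely many central projections $z_n$ with sum $\unit$. By locality, $\Gamma(u)=\sum_nz_nu^n$ when $u$ has finite spectrum. The same holds for all $u$, because $\Gamma$ is continuous on the group $\cU(W^*(u))$. Now apply Remark~\ref{r:power} and Proposition~\ref{p:det}.

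$(b)\Rightarrow(a)$ Only bijectivity needs proof. If $\Phi(u)=\Phi(v)$, the formula shows that $v=uw$ with $w$ central. Then $\Phi(w)=\unit$, and $w=\unit$. Given $x\in\cU(\fB)$, choose $u$ with $\Theta(u)=z_\fB x$. Then $x$ is the product of $\Phi(u)$ and a central unitary, so $x=\Phi(uw)$ for some central $w$.
\end{proof}

We can now say exactly when the conclusion obtained for factors in \cite[Theorem 3.10]{EHPV} remains valid.

\begin{corollary}\label{c:continuous}
Suppose that $\fA$ has no summands of type $I_1$ or $I_2$. Every continuous bijective piecewise Jordan homomorphism on $\cU(\fA)$ extends to a real linear Jordan $^*$-isomorphism if, and only if, $\fA$ is a factor or has no summand of finite type $I$.
\end{corollary}

\begin{proof}
If there is no summand of finite type $I$, then $\Det_N$ is trivial, and surjectivity gives $z_\fB=\unit$. If $\fA$ is a factor of type $I_n$ with $3\leq n<\infty$, then $\fB$ has just two central symmetries and is a factor. So $\Lambda(\lambda)=\lambda^k$ and $\Phi(\lambda\unit)=\lambda^{\pm1+nk}\unit$ for some integer $k$. Injectivity forces $k=0$.

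In the remaining case there is a central projection $z\neq0,\unit$ with $z\fA$ of type $I_n$, $n<\infty$. Choose a character $\omega$ of $Z$ with $\omega(z)=1$. Then $u\mapsto zu+\omega(\Det_nu)(\unit-z)u$ is a bicontinuous piecewise Jordan automorphism. It sends $\lambda\unit$ to $\lambda z+\lambda^{n+1}(\unit-z)$, so it has no real linear extension.
\end{proof}

\section{Automatic continuity on properly non-modular JBW\texorpdfstring{$^*$}{*}-algebras}\label{sec:automatic}

Piecewise characters will be eliminated by an infinite-dimensional variant of the Mermin--Peres magic square \cite{Mermin}. Related systems with phases other than $-1$ were obtained by Slofstra and Zhang through small cancellation theory \cite{SZ}. A ping-pong argument suffices here.

Let $G$ be the group with nine generators, arranged in a $3\times3$ array, subject only to the relations that generators in the same row or in the same column commute. Rows and columns will be called \emph{lines}, and $g_\ell$ is the product of the three generators in the line $\ell$.

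\begin{lemma}\label{l:free}
The six elements $g_\ell$ freely generate a free subgroup $H$ of $G$.
\end{lemma}

\begin{proof}
We use the normal form theorem for right-angled Artin groups \cite{HM}. A word has minimal length (is \emph{reduced}) if and only if it has no subword $x^{\pm1}wx^{\mp1}$ in which every letter of $w$ commutes with the generator $x$. Two reduced words for the same element differ by interchanges of adjacent commuting letters.

Let $I(g)$ be the set of generators $x$ such that some reduced word for $g$ begins with $x^{\pm1}$. Its elements commute pairwise, so $I(g)$ is contained in a line. Hence the sets $X_\ell=\{g:|I(g)\cap\ell|\geq2\}$ are pairwise disjoint. None of them contains the identity.

Let $g\notin X_\ell$. Removing the longest possible initial segment with letters in $\ell$, we get $g=x^mg_0$ with $x\in\ell$, $m\in\mathbb Z$ and $I(g_0)\cap\ell=\emptyset$. For $k\neq0$, the concatenation of reduced words for $g_\ell^kx^m$ and for $g_0$ is reduced. So the other two generators of $\ell$ belong to $I(g_\ell^kg)$, that is, $g_\ell^kg\in X_\ell$. By induction, every non-trivial freely reduced word in the $g_\ell$ lies in one of the sets $X_\ell$.
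\end{proof}

Let $g_1$ be the product of the first row. Let $\kappa:H\to\mathbb Z$ be the homomorphism which sends $g_1$ to $1$ and the other five generators to $0$. By choosing coset representatives, extend it to a function on $G$ with $\kappa(hg)=\kappa(h)+\kappa(g)$ for $h\in H$ and $g\in G$. We write $L_g$ for the left regular representation of $G$.

\begin{lemma}\label{l:magic}
Let $N$ be a von Neumann algebra, and let $\chi$ be a piecewise character on $\cU(N\,\overline\otimes\,B(\ell^2G))$. Then $\chi(u\otimes\unit)=1$ for all $u\in\cU(N)$.
\end{lemma}

\begin{proof}
The diagonal unitary $D=\sum_gu^{\kappa(g)}\otimes e_{gg}$ satisfies
\begin{equation}\label{eq:twist}
D(\unit\otimes L_h)D^*=u^{\kappa(h)}\otimes L_h\qquad(h\in H).
\end{equation}
For every homomorphism $\pi$ from $G$ to the domain of $\chi$ we have
\[
\prod_{\ell\text{ a row}}\chi(\pi(g_\ell))=\prod_{\ell\text{ a column}}\chi(\pi(g_\ell)),
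\]
since both sides equal the product of the values $\chi(\pi(x))$ over the nine generators $x$. Apply this to $\pi(g)=\unit\otimes L_g$ and to $\pi(g)=D(\unit\otimes L_g)D^*$. Five of the six factors are the same in both cases. Hence $\chi(u\otimes L_{g_1})=\chi(\unit\otimes L_{g_1})$, and the claim follows.
\end{proof}

Suppose that $\fA$ has no summand of finite type $I$. Then $\fA$ generates a von Neumann algebra $M$ with an involutive $^*$-anti-automorphism $\alpha$ such that
\begin{equation}\label{eq:alpha}
\fA=\{x\in M:\alpha(x)=x\}
\end{equation}
(see \cite[5.3.10 and \S\S7.1--7.3]{HOS}). Self-adjoint or unitary elements commute in $\fA$ precisely when they commute in $M$. The real $^*$-algebra $R=\{x\in M:\alpha(x)=x^*\}$ satisfies $M=R\oplus iR$ and $R_{sa}=\fA_{sa}$. The symbol $\sim$ denotes Murray--von Neumann equivalence in $M$.

\begin{lemma}\label{l:room}
Let $\fA$ be properly non-modular.
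\begin{enumerate}[$(a)$]
\item For each $u\in\cU(\fA)$, the unit is a sum of six orthogonal projections $q\in u'$, each with $\unit-q\sim\unit$.
\item If $f\in\Proj(\fA)$ and $f\sim\unit$, then $R$ contains a sequence of isometries with orthogonal ranges under $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest finite central projection $z$ of $M$ is fixed by $\alpha$, and $\Proj(z\fA)$ is a sublattice of the modular lattice $\Proj(zM)$. So $z=0$, and $M$ is properly infinite.

$(a)$ Let $\mathcal D$ be maximal among the $\alpha$-invariant abelian $^*$-subalgebras of $M$ containing $u$. Its commutant in $M$ is spanned by self-adjoint elements $x$ with $\alpha(x)=\pm x$. These lie in $\mathcal D$, which is therefore maximal abelian.

Every commuting set of normal matrices over a von Neumann algebra can be simultaneously diagonalized (Heunen and Reyes \cite{HR13}, extending Kadison \cite{Kadison}). Since $M\cong M_3(M)$, there are projections $p_1,p_2,p_3\in\mathcal D$ with sum $\unit$, each equivalent to $\unit$. Take the projections $p_i\alpha(p_i)$ and $p_i\alpha(p_j)+p_j\alpha(p_i)$ for $i<j$. They belong to $\fA$, their sum is $\unit$, and each is orthogonal to some $p_k$.

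$(b)$ Choose a projection $p\in fMf$ which is maximal subject to $p\perp\alpha(p)$, and put $r=f-p-\alpha(p)$. If $h=h^*=-\alpha(h)\in rMr$, then $\alpha$ exchanges the supports of $h_+$ and $h_-$. So $h=0$ by maximality. Thus $\alpha$ is the identity on $rMr$, and $r$ is abelian.

Let $p_0$ be the properly infinite part of $p$, and put $e=p_0+\alpha(p_0)$. Since $f-e$ is finite and $f$ is properly infinite, $e\sim f\sim\unit$. Choose $t_n\in p_0Mp_0$ with $t_m^*t_n=\delta_{mn}p_0$. Then $s_n=t_n+\alpha(t_n^*)\in eRe$ and $s_m^*s_n=\delta_{mn}e$. An isometry in $eM$ can be written as $x+iy$ with $x,y\in eR$, and then $x^*x+y^*y=\unit$. The elements $s_{2n}x+s_{2n+1}y$ are the required isometries.
\end{proof}

If $\Gamma$ is local and $x\in\cU(\fA_p)$, we write $\Gamma(x)$ for $\Gamma(x+\unit-p)p$.

\begin{lemma}\label{l:transport}
Let $\fA$ be a JBW$^*$-subalgebra of a von Neumann algebra $M$, and let $\Gamma$ be local. Let $y\in M$ be a partial isometry such that $y+y^*\in\fA$, and such that $p=y^*y$ and $q=yy^*$ are orthogonal projections of $\fA$. Then $\Gamma(yxy^*)=y\Gamma(x)y^*$ for all $x\in\cU(\fA_p)$.
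\end{lemma}

\begin{proof}
We have $yxy^*=U_{y+y^*}(x)\in\cU(\fA_q)$, and $x+yxy^*$ commutes with $y+y^*$. So does its image $\Gamma(x)+\Gamma(yxy^*)$. Multiplying this commutation relation by $q$ on the left and by $p$ on the right, we get $\Gamma(yxy^*)y=y\Gamma(x)$.
\end{proof}

\begin{theorem}\label{t:automatic}
Let $\fA$ be a properly non-modular JBW$^*$-algebra, and let $\fB$ be a JBW$^*$-algebra. Every bijective piecewise Jordan homomorphism $\Phi:\cU(\fA)\to\cU(\fB)$ has the form
\[
\Phi(u)=\theta\big(zu+(\unit-z)u^*\big)\qquad(u\in\cU(\fA)),
\]
where $\theta:\fA\to\fB$ is a Jordan $^*$-isomorphism and $z$ is a central projection.
\end{theorem}

\begin{proof}
Take $\theta,\Gamma,\chi$ as in Theorem~\ref{t:structure}. For $n\in\mathbb Z$, let $z_n$ be the largest central projection of $\fA$ such that $\Gamma(\lambda\unit)z_n=\lambda^nz_n$ for all $\lambda\in\mathbb T$. These projections are orthogonal. By Lemma~\ref{l:room}$(a)$ and Remark~\ref{r:power}, it suffices to prove that
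\[
\chi(u+\unit-q)=\unit\quad\text{and}\quad\Gamma(u)=\sum_nz_nu^n
\]
whenever $q\in\Proj(\fA)$, $\unit-q\sim\unit$ and $u\in\cU(\fA_q)$. Surjectivity will then give $z_\fB=\unit$.

Choose isometries $V_0,V_1,\ldots\in R$ with orthogonal ranges under $\unit-q$. Put $v_0=q$, and $v_n=V_nq$ for $n\geq1$.

\emph{The character $\chi$.} Let $I\subseteq\{0,1,2,\ldots\}$ be infinite. Arrange the $v_n$ with $n\in I$ in pairs $(a_g,b_g)$ indexed by $g\in G$, and put $t_g=(a_g+ib_g)/\sqrt2$ and $p=\sum_gt_gt_g^*$. Then $p\perp\alpha(p)$, and the $t_g$ identify $pMp$ with $qMq\,\overline\otimes\,B(\ell^2G)$. The piecewise Jordan homomorphism
\[
\cU(pMp)\to\cU(\fA),\qquad x\mapsto x+\alpha(x)+\unit-p-\alpha(p),
\]
sends $u\otimes\unit$ to $u^I:=\unit+\sum_{n\in I}v_n(u-q)v_n^*$. By Lemma~\ref{l:magic}, $\chi(u^I)=\unit$. Comparing $I=\{0,1,2,\ldots\}$ with $I=\{1,2,\ldots\}$, we obtain $\chi(u+\unit-q)=\unit$.

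\emph{The mapping $\Gamma$.} Put $w_0=q$, and $w_{\pm n}=(v_{2n-1}\pm iv_{2n})/\sqrt2$ for $n\geq1$. Then $w_m^*w_n=\delta_{mn}q$ and $\alpha(w_n)=w_{-n}^*$. With sums taken over $\mathbb Z$, and with $u^0=q$, define
\[
e=\sum w_nw_n^*,\quad S=\sum w_{n+1}w_n^*,\quad\tilde u=\sum w_nuw_n^*,\quad D=\sum w_nu^nw_n^*.
\]
Here $S$ and $\tilde u$ are commuting unitaries of $\fA_e$, the element $D$ is a unitary of $eRe$, and $DSD^*=\tilde uS$. Lemma~\ref{l:transport}, applied to $y=V_0e$ and to $y=V_0D$, yields
\[
D\Gamma(S)D^*=\Gamma(DSD^*)=\Gamma(\tilde u)\Gamma(S).
\]
The elements $\gamma_n=q\Gamma(S)w_{-n}$ do not depend on $u$, and $\sum_n\gamma_n\gamma_n^*=q$. They commute with $u$, because $\Gamma(S)$ commutes with $\tilde u$. Multiply the last displayed identity by $q$ on the left and by $w_{-n}$ on the right. Since $qD=q$ and $q\Gamma(\tilde u)=\Gamma(u)$, we get
\begin{equation}\label{eq:fourier}
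(\Gamma(u)-u^n)\gamma_n=0\qquad(n\in\mathbb Z,\ u\in\cU(\fA_q)).
\end{equation}
Taking $u=\lambda q$ for all $\lambda\in\mathbb T$ shows that $z_n\gamma_n=\gamma_n$. The $z_n$ are orthogonal, so $\gamma_n\gamma_n^*=z_nq$ and $\sum_nz_nq=q$. Now \eqref{eq:fourier} gives $\Gamma(u)=\sum_nz_nu^n$.
\end{proof}

\section{Discontinuous piecewise automorphisms on modular JBW\texorpdfstring{$^*$}{*}-algebras}\label{sec:wild}

Until Theorem~\ref{t:dichotomy}, $M$ is a non-zero von Neumann algebra of type $II_1$ with separable predual, centre $Z$, centre-valued trace $E$, and a faithful normal tracial state $\tau$.

We shall construct a discontinuous homomorphism on the unitary group of a maximal abelian subalgebra and spread it over $\cU(M)$. This requires a subalgebra with very few intertwiners. For factors, suitable (mixing) subalgebras were constructed by Popa \cite{Popa}. We need a version relative to the centre, and we prove it by an iterative construction in his style.

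Consider projections $e_\sigma$, indexed by the finite words in the letters $0$ and $1$, with $e_\sigma=e_{\sigma0}+e_{\sigma1}$ and $E(e_\sigma)=2^{-|\sigma|}\unit$. Let $\cA$ be the von Neumann algebra generated by them and $Z$. Let $E_n(x)=2^n\sum_{|\sigma|=n}E(xe_\sigma)e_\sigma$ be the conditional expectation onto $\sum_{|\sigma|=n}Ze_\sigma$. Fix a $\|\cdot\|_2$-dense sequence $(x_j)_{j\geq0}$ in $M_{sa}$.

\begin{lemma}\label{l:masa}
The $e_\sigma$ can be chosen so that $\cA$ is maximal abelian in $M$ and
\begin{equation}\label{eq:mixing}
\big|\tau(x_jax_jb)-\tau(x_jE_n(a)x_jE_n(b))\big|\leq6\cdot2^{-n}
\end{equation}
whenever $\sigma\neq\rho$ have the same length, $a\in\cA e_\sigma$ and $b\in\cA e_\rho$ are contractions, and $n\geq\max\{j,|\sigma|\}$.
\end{lemma}

\begin{proof}
Suppose that the $e_\sigma$ with $|\sigma|=n$ have been chosen. Put
\[
y=\sum_{|\sigma|=n}e_\sigma x_ne_\sigma-E_n(x_n),
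\]
so that $E(ye_\sigma)=0$. Multiplying $ye_\sigma$ by a suitable central symmetry, we obtain an element $y_\sigma$ such that the support $q_\sigma$ of its positive part satisfies $E(q_\sigma)\leq2^{-n-1}\unit$. Choose a projection $p_\sigma$ with $q_\sigma\leq p_\sigma\leq e_\sigma$ and $E(p_\sigma)=2^{-n-1}\unit$. Choose also a partial isometry $t$ from $p_\sigma$ onto $e_\sigma-p_\sigma$, and symmetries $r_k$ of $p_\sigma Mp_\sigma$ with $E(r_kr_l)=0$ for $k\neq l$. By Bessel's inequality, $\|E(r_kx)\|_2\to0$ for each $x\in M$.

We treat the words $\sigma$ one at a time, and set $s_\sigma=tr_k+r_kt^*$ with $k$ large. Since $E$ is tracial, we can ensure that
\begin{equation}\label{eq:small}
\|E(x_js_\sigma x_je_\rho)\|_1\leq8^{-n},\qquad\|E(x_js_\sigma x_js_\rho)\|_1\leq8^{-n}
\end{equation}
for all $j\leq n$ and all distinct $\sigma,\rho$ of length $n$. Put $e_{\sigma0}=\frac12(e_\sigma+s_\sigma)$ and $e_{\sigma1}=\frac12(e_\sigma-s_\sigma)$. This completes the construction.

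For a contraction $a\in\cA$, the elements $E_m(a)$ and $E_{m+1}(a)-E_m(a)$ are combinations of the $e_\sigma$, respectively the $s_\sigma$, with $|\sigma|=m$, whose coefficients are central contractions. Let $a,b$ be as in the statement. By \eqref{eq:small}, the number $\tau(x_jE_m(a)x_jE_m(b))$ changes by at most $3\cdot4^m\cdot8^{-m}$ when $m\geq n$ is replaced by $m+1$. Summation gives \eqref{eq:mixing}.

To prove maximality, note that $s_\sigma q_\sigma s_\sigma\perp q_\sigma$, and so
\[
\|y_\sigma-s_\sigma y_\sigma s_\sigma\|_1\geq\tau\big(q_\sigma(y_\sigma-s_\sigma y_\sigma s_\sigma)\big)\geq\tau(q_\sigma y_\sigma)=\tfrac12\|y_\sigma\|_1.
\]
Thus the symmetry $s=\sum_{|\sigma|=n}s_\sigma\in\cA$ satisfies $\|y\|_1\leq2\|y-sys\|_1$. Let $x\in M_{sa}$ commute with $\cA$ and be orthogonal to $\cA$ in $L^2(M,\tau)$. Given $\varepsilon>0$, choose $n$ with $\|x-x_n\|_2<\varepsilon$. The element $y$ of stage $n$ is the image of $x_n$ under an orthogonal projection which fixes $x$, so $\|x-y\|_2<\varepsilon$. Since $sxs=x$, we get $\|y\|_1\leq4\varepsilon$ and $\|x\|_1\leq5\varepsilon$. Hence $x=0$.
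\end{proof}

Write $(Z,\tau)=L^\infty(X,\mu)$. Then $(\cA,\tau)=L^\infty(X\times[0,1],\mu\otimes\nu)$, where $\nu$ is Lebesgue measure and the $e_\sigma$ correspond to dyadic intervals. For $b\in\cU(\cA)$, let $q_b\in\cA$ be the characteristic function of the set
\[
\big\{(\omega,t):\nu\{s:b(\omega,s)=b(\omega,t)\}=0\big\}.
\]

\begin{lemma}\label{l:intertwine}
If $a,b\in\cU(\cA)$, $x\in M$ and $ax=xb$, then $xq_b\in\cA$.
\end{lemma}

\begin{proof}
Since $\cA$ is maximal abelian, it suffices to show that $y=e_\sigma xq_be_\rho$ vanishes for distinct words $\sigma,\rho$ of the same length. Put $h=y+y^*$, $a_k=a^ke_\sigma$ and $b_k=b^{-k}q_be_\rho$. From $ay=yb$ we get $\tau(ha_khb_k)=\|y\|_2^2$ for all $k$. Given $\varepsilon>0$, approximate $h$ by some $x_j$ and apply \eqref{eq:mixing} with $n$ large. This gives
\[
\|y\|_2^2\leq\varepsilon+\|x_j\|^2\,\|E_n(b_k)\|_2\qquad(k\in\mathbb N).
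\]
For each $\omega\in X$, the $2^n$ values of $E_n(b_k)(\omega,\cdot)$ are the $k$th Fourier coefficients of fixed non-atomic measures on $\mathbb T$ of mass at most $1$. By Wiener's lemma and dominated convergence, the Ces\`aro means of $\|E_n(b_k)\|_2^2$ tend to $0$. Hence $\|y\|_2^2\leq\varepsilon$.
\end{proof}

Let $\widetilde M$ be the Murray--von Neumann $^*$-algebra of closed densely defined operators affiliated with $M$. The first step of the next proof is a variant of the construction of unbounded band preserving operators in \cite{AVK}.

\begin{proposition}\label{p:wild}
There is a mapping $f:\cU(M)\to\widetilde M_{sa}$ with the following properties:
\begin{enumerate}[$(a)$]
\item $f(uv)=f(u)+f(v)$ whenever $u$ and $v$ commute;
\item $f(u)=0$ whenever $u$ has finite spectrum;
\item there is $b_0\in\cU(\cA)$ such that $f(u)y=y$ whenever $u\in\cU(M)$, $y\in M$ and $uy=yb_0$.
\end{enumerate}
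\end{proposition}

\begin{proof}
\emph{Step 1: a homomorphism on $\cU(\cA)$.} Let $L^0\subseteq\widetilde M_{sa}$ be the space of real measurable functions on $X\times[0,1]$, regarded as a module over the ring $\mathcal S$ of real simple functions. This module is injective by Baer's criterion. Indeed, let $\varphi$ be a module mapping from an ideal of $\mathcal S$ to $L^0$, and let $(p_n)$ be a maximal orthogonal family of non-zero projections in that ideal. Then $\varphi$ is multiplication by the disjoint sum $\sum_n\varphi(p_n)$.

Let $L^0_d$ be the submodule of all $g$ such that $g(\omega,\cdot)$ takes essentially countably many values for almost every $\omega$. The function $h(\omega,t)=t$ satisfies $sh\notin L^0_d$ for all non-zero $s\in\mathcal S$. Hence there is an $\mathcal S$-linear mapping $F_0:L^0\to L^0$ which vanishes on $L^0_d$ and has $F_0(h)=\unit$. The formula $F(e^{ig})=F_0(g)$ defines a homomorphism $F:\cU(\cA)\to L^0$. Put $b_0=e^{ih}$. Since $(\unit-q_b)\arg b\in L^0_d$, we have $F(b)=q_bF(b)$ for every $b$.

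We claim that
\begin{equation}\label{eq:F}
ax=xb\ \Longrightarrow\ F(a)x=xF(b)\qquad(a,b\in\cU(\cA),\ x\in M).
\end{equation}
For $x\in\cA$ this follows from $\mathcal S$-linearity, as $a=b$ on the support of $x$. In general, Lemma~\ref{l:intertwine} applied to $x$ and to $x^*$ shows that the intertwiners $xq_b$ and $q_ax$ lie in $\cA$. Therefore
\[
F(a)x=F(a)q_ax=q_axq_bF(b)=F(a)xq_b=xF(b).
\]

\emph{Step 2: extension to a maximal abelian subalgebra $C$ of $M$.} Call a non-zero partial isometry $x$ a \emph{chart} of $C$ if $xx^*\in C$ and $x^*Cx\subseteq\cA$. Take a maximal family $(v_i)$ of charts with orthogonal ranges, and put $P=\sum_iv_iv_i^*$. For $u\in\cU(C)$, the unitary $a_i=v_i^*uv_i+\unit-v_i^*v_i\in\cA$ depends multiplicatively on $u$ and satisfies $uv_i=v_ia_i$. So the orthogonal sum
\[
f_C(u)=\sum_iv_iF(a_i)v_i^*
\]
defines a homomorphism from $\cU(C)$ to $\widetilde M_{sa}$. It vanishes on unitaries with finite spectrum. We claim that
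\begin{equation}\label{eq:fC}
uy=yb\ \Longrightarrow\ f_C(u)y=yF(b)\qquad(b\in\cU(\cA),\ y\in M).
\end{equation}
Applying \eqref{eq:F} to the elements $v_i^*y$ gives $f_C(u)y=PyF(b)$. It is thus enough to prove that $(\unit-P)yq_b=0$.

Otherwise, let $x$ be the partial isometry in the polar decomposition of this element. Then $ux=xb$ and $x=(\unit-P)xq_b$. Let $N$ be the algebra of those elements of $(\unit-P)M(\unit-P)$ which commute with $u$. The elements of $x^*Nx$ commute with $b$, so $x^*Nx\subseteq\cA$ by Lemma~\ref{l:intertwine}. Hence $xx^*$ is an abelian projection of the finite von Neumann algebra $N$, in which $C(\unit-P)$ is maximal abelian.

A maximal abelian subalgebra of a finite type $I$ algebra contains an abelian projection with central cover $\unit$ (\cite{Kadison}; see also \cite[Lemma 3.2]{HR13}). Apply this to the summand of $N$ given by the central cover of $xx^*$. We find $t\in N$ with $t^*t=xx^*$ and $tt^*\in C(\unit-P)$. Then $tx$ is a chart with range orthogonal to $P$. This contradicts maximality and proves \eqref{eq:fC}.

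\emph{Step 3: independence of $C$.} Let $u\in C_1\cap C_2$, put $T_k=f_{C_k}(u)$, and let $P_1,P_2$ be the corresponding projections. Applying \eqref{eq:fC} for each subalgebra to the charts of the other, we obtain $T_1P_2=T_2$ and $T_2P_1=T_1$. Taking adjoints gives $T_1=P_1T_2$. Hence
\[
T_2=T_1P_2=P_1T_2P_2=P_1T_2=T_1.
\]
So the $f_C$ define a single mapping $f$ with properties $(a)$ and $(b)$. Property $(c)$ follows from \eqref{eq:fC}.
\end{proof}

We return to JBW$^*$-algebras.

\begin{theorem}\label{t:dichotomy}
For a JBW$^*$-algebra $\fA$ with separable predual the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\fA$ is properly non-modular;
\item every bijective piecewise Jordan homomorphism from $\cU(\fA)$ onto the unitary set of a JBW$^*$-algebra extends to a real linear Jordan $^*$-isomorphism;
\item every piecewise Jordan automorphism of $\cU(\fA)$ is continuous.
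\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(a)\Rightarrow(b)$ is Theorem~\ref{t:automatic}, and $(b)\Rightarrow(c)$ is clear. Suppose that $(a)$ fails. A piecewise automorphism on a direct summand extends by the identity, so we may assume that $\fA$ is of type $I_n$ with $n<\infty$, or of type $II_1$.

Let $\chi:\cU(\fA)\to\mathbb T$ be a piecewise character with $\chi(\chi(u)\unit)=1$ for all $u$. Then $\Phi(u)=\chi(u)u$ is a piecewise Jordan automorphism, with inverse $u\mapsto\chi(u)^{-1}u$. It suffices to find a discontinuous $\chi$ of this kind.

\emph{Type $I_n$.} Choose a non-zero $\mathbb Q$-linear mapping $l:\mathbb R\to\mathbb R$ with $l(1)=0$ and $l(l(t))=0$ for all $t$. Put $\varrho(e^{2\pi it})=e^{2\pi il(t)}$ and $\chi(u)=\varrho(\omega(\Det_nu))$, where $\omega$ is a character of $Z(\fA)$. The homomorphism $\lambda\mapsto\chi(\lambda\unit)=\varrho(\lambda^n)$ is trivial on the range of $\chi$. It is also trivial on the roots of unity without being trivial, so it is discontinuous.

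\emph{Type $II_1$.} Let $M$ and $\alpha$ be as in \eqref{eq:alpha}. By Ayupov's theorem \cite{Ayupov}, $M$ is of type $II_1$. It is countably generated, and a faithful normal state of $\fA$ composed with $\frac12(\mathrm{id}+\alpha)$ is faithful on $M$. So $M$ has separable predual. Take $f$ and $b_0$ from Proposition~\ref{p:wild}.

As $\alpha\neq\mathrm{id}$, there is a non-zero $h=h^*=-\alpha(h)$. The support $p$ of $h_+$ is non-zero and orthogonal to $\alpha(p)$. Comparing centre-valued traces, we find a partial isometry $y\neq0$ with $yy^*\leq p$ and $y^*y=ze_\sigma$, for some central projection $z$ and some word $\sigma$. Then
\[
u_0=yb_0y^*+\alpha(yb_0y^*)+\unit-yy^*-\alpha(yy^*)
\]
is a unitary of $\fA$ with $u_0y=yb_0$. So $f(u_0)\neq0$. Choose a real linear functional $l$ on $\widetilde M_{sa}$ with $l(f(u_0))=\pi$, and put $\chi(u)=e^{il(f(u))}$. This piecewise character equals $1$ on the unitaries with finite spectrum, which are dense and include the scalars, while $\chi(u_0)=-1$.
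\end{proof}

Separability was used only in type $II_1$. Our last example shows that it is needed there.

\begin{example}\label{ex:nonsep}
There is a $II_1$ factor $M$ which satisfies statement $(b)$ of Theorem~\ref{t:dichotomy}.

Let $N$ be a von Neumann algebra with a faithful normal tracial state. Let $u\in\cU(N)$ and $W=W^*(u)$. Formula \eqref{eq:twist} defines a trace-preserving automorphism of $Q=W\,\overline\otimes\,L(H)$ which fixes $W$. Form the tracial amalgamated free product
\[
N^u=N*_W\Big(\big(W\,\overline\otimes\,L(G)\big)*_Q\big(Q\rtimes\mathbb Z\big)\Big).
\]
It contains unitaries $L_g$ and $D$ which commute with $u$ and satisfy $DL_hD^*=u^{\kappa(h)}L_h$ for $h\in H$. The Haar unitary $S=L_{g_1}$ is independent of $u$. By freeness, it commutes with no element of $N\setminus W$.

Build an increasing chain $(N_\xi)_{\xi<\omega_1}$ of tracial von Neumann algebras as follows. Start from $N_0=\mathbb C$, let $N_{\xi+1}$ be the free product over $N_\xi$ of all the algebras $N_\xi^u$, and take tracial inductive limits at limit ordinals. The unit ball of $M=\bigcup_\xi N_\xi$ is $\|\cdot\|_2$-complete, so $M$ is a finite von Neumann algebra. By construction $u''=W^*(u)$ for every $u\in\cU(M)$. Taking $u=\unit$, we see that $M$ is a $II_1$ factor.

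Let $\Phi$ be a bijective piecewise Jordan homomorphism on $\cU(M)$, and take $\Gamma,\chi$ as in Theorem~\ref{t:structure}. The proof of Lemma~\ref{l:magic} applies to the unitaries $L_g$ and $D$ attached to any $u\in\cU(M)$, and shows that $\chi$ is trivial.

Fix $u$, with the corresponding $S$ and $D$. Let $p$ be a spectral projection of $S$ of trace $\frac13$. Choose a partial isometry $y$ with initial projection $DpD^*$ and range orthogonal to $p\vee DpD^*$. Lemma~\ref{l:transport} for $y$ and for $yD$ gives $\Gamma(DSpD^*)=D\Gamma(Sp)D^*$. Adding over three such projections with sum $\unit$, we get
\[
\Gamma(u)\Gamma(S)=D\Gamma(S)D^*.
\]
Now $\Gamma(u)\in W^*(u)$, and $\Gamma(S)\in W^*(S)$ has an $L^2$-expansion $\sum_nc_nS^n$. Hence $c_n\Gamma(u)=c_nu^n$ for all $n$, and $\Gamma(u)$ is a power of $u$.

Fix $\lambda\in\mathbb T$ of infinite order, and write $\Gamma(\lambda\unit)=\lambda^m\unit$. Let $p\neq0,\unit$ be a projection commuting with $u$. The image of $up+\lambda(\unit-p)$ is a power of this unitary, and locality forces the exponent to be $m$. Thus $\Gamma(u)p=u^mp$, and similarly for $\unit-p$. So $\Gamma(u)=u^m$ for all $u$, and Remark~\ref{r:power} completes the proof.
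\end{example}

\end{document}
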